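\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\Hb{\mathbb{H}}
\newcommand\Db{\mathbb{D}}
\newcommand\Ac{\mathcal{A}}
\newcommand\Ic{\mathcal{I}}
\newcommand\Kc{\mathcal{K}}
\newcommand\Oc{\mathcal{O}}
\newcommand\Pc{\mathcal{P}}
\newcommand\Sc{\mathcal{S}}
\newcommand\Tc{\mathcal{T}}
\newcommand\Vc{\mathcal{V}}
\newcommand\Qs{\mathsf{Q}}
\newcommand\ph{\varphi}
\newcommand\ep{\varepsilon}
\newcommand\de{\delta}
\newcommand\Ga{\Gamma}
\newcommand\na{\nabla}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\divop}{div}

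\title{The mixed problem of elastostatics in a Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a smooth elastic body in a Riemannian manifold, clamped along part of its boundary. We show that the equations of nonlinear elastostatics can be solved near a natural state for all small loads if and only if the clamped and free parts have disjoint closures. In that case, for conservative loads and a coercive stored energy, the solution is the unique global minimizer of the energy, with no convexity assumption. The same method solves the pure traction problem in any compact manifold. If the two parts meet and the dimension is at least three, then for a generic smooth load, however small, there is no solution with small strain in any neighborhood of any point of their interface. For Saint Venant--Kirchhoff materials, and for strictly rank-one convex ones, there is then no solution of class $C^1$ at all, even in Euclidean space.

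\medskip\noindent{\bf R\'esum\'e.}
Pour un corps \'elastique r\'egulier dans une vari\'et\'e riemannienne, encastr\'e sur une partie de son bord, nous montrons que le probl\`eme non lin\'eaire admet une solution proche de l'\'etat naturel pour toute force assez petite si et seulement si les parties encastr\'ee et libre ont des adh\'erences disjointes. Dans le cas conservatif et coercif, cette solution est l'unique minimiseur de l'\'energie. Si les deux parties se touchent, en dimension au moins trois et pour une force g\'en\'erique, il n'existe aucune solution \`a petites d\'eformations, m\^eme localement pr\`es de l'interface.
\end{abstract}

\section{Introduction}

This paper concerns an elastic body $M$ of dimension $n$ in a Riemannian manifold $N$. The body is clamped along a part $\Ga_1$ of its boundary, and tractions are prescribed on the remaining part $\Ga_2$. Grubic, LeFloch and Mardare derived the equations of this mixed problem from the principle of least energy, and proved that they have a solution for small loads when $\Ga_2=\emptyset$ \cite[Theorem 9.2]{GLM}. Their solution is obtained as a critical point of the energy. For smooth data, we determine the partitions of the boundary for which such a theorem holds, and we show that the solution does minimize the energy. The answer depends on the \emph{interface}
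$$
\Ga_0:=\overline{\Ga_1}\cap\overline{\Ga_2}.
$$

In Euclidean space, the implicit function theorem gives existence when $\Ga_0=\emptyset$; see \cite[Chapter 6]{Ciarlet}, and \cite{CMW} for pure traction. Zhang \cite{Zhang} and Mardare \cite{Mardare} showed that the solution of the pure displacement problem is a global minimizer; see also \cite{SS}. In Riemannian manifolds, recent work has addressed rigidity and linearization \cite{CDM1,CDM2,KM,KMS}. When $\Ga_0\neq\emptyset$, solutions of the linearized problem are in general singular along $\Ga_0$ \cite{KL,Savare,Shamir}, and the implicit function theorem does not apply. Singular fields of finite elastostatics have been studied asymptotically \cite{Sternberg}, and minimizers exist in Sobolev spaces for polyconvex materials \cite{Ball1,Ball2}. To our knowledge, it had not been decided whether the nonlinear mixed problem has a classical solution for all small loads. We prove that it does not, even if solutions with large strains are allowed when $n\ge3$.

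The sections are arranged in the following way. Section \ref{s2} fixes the notation, and Section \ref{s3} recalls the model.

In Section \ref{s4}, we prove a rigidity estimate of the form
$$
\|\psi-\ph\|_{H^1}\le C\,\|U[\psi]-U[\ph]\|_{L^2},
$$
where $U$ is the stretch tensor field and the deformations $\ph,\psi$ are close to an isometric immersion and have the same components along the Killing fields.

In Section \ref{s5}, we treat the case $\Ga_0=\emptyset$ (Theorem \ref{exist}). For small conservative loads and a coercive material, the energy attains its minimum over all orientation-preserving $H^1$ deformations, and every minimizer is a regular solution. The minimizer is unique if $\Ga_1\ne\emptyset$. The case $\Ga_1=\emptyset$ is included when $N$ is compact, with no condition on the Killing fields and no equilibrium condition on the loads.

In Section \ref{s6}, we study small measurable perturbations of the linearized equations near $\Ga_0$. We find a load for which every Lipschitz solution has an energy that grows polynomially with the scale. We also bound the metric entropy of families of solutions.

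In Section \ref{s7}, we treat the case $\Ga_0\neq\emptyset$ (Theorem \ref{nonexist}, our main result). In every dimension, the small loads that admit a solution close to the natural state in $W^{1,\infty}$ form a nowhere dense set. If $n\ge3$, there is a number $\de>0$ such that, for a generic load, the strain of any solution exceeds $\de$ in \emph{every} neighborhood of \emph{every} point of $\Ga_0$. No hypothesis is made on the solution outside that neighborhood, so the result is a local non-solvability theorem of the kind discovered by Lewy \cite{Lewy}. The proof is a counting argument. Small forces can be placed along $\Ga_0$ in so many ways that two of them must produce almost the same deformation at a fixed distance. The difference of these two deformations then violates the growth estimate of Section \ref{s6}.

\section{Preliminaries}\label{s2}

Let $n\ge2$. The space $(N,\hat g)$ is a smooth, complete, oriented Riemannian $n$-manifold without boundary, which we regard as a closed Riemannian submanifold of some $\R^d$ \cite{Mueller}. The body $M$ is a smooth, compact, connected, oriented $n$-manifold with smooth, possibly empty, boundary $\Ga$. The reference deformation $\ph_0:M\to N$ is a smooth orientation-preserving immersion. Norms, integrals and the connection $\na$ on $M$ are those of $g_0:=\ph_0^*\hat g$.

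The set $\Ga_1\subset\Ga$ is relatively open, and $\Ga_2:=\Ga\setminus\Ga_1$. We assume that $\Ga_0$ is either empty or a smooth hypersurface of $\Ga$, with $\Ga_1$ lying locally on one side of it. Note that $\Ga_0=\emptyset$ exactly when $\Ga_1$ is a union of components of $\Ga$.

Let $H^1(M,N)$ be the set of maps in $H^1(M,\R^d)$ with values a.e.\ in $N$. The strain and the stretch of such a map, and the linearized strain of a vector field $\xi$, are
$$
E[\psi]:=\tfrac12(D\psi^TD\psi-I),\qquad U[\psi]:=(D\psi^TD\psi)^{1/2},\qquad e(\xi):=\tfrac12\mathcal L_\xi g_0 .
$$
Given $y\in N$, we split $w\in\R^d$ into its parts $w^\top$ and $w^\perp$ tangent and normal to $N$ at $y$. For $y$ in a compact set,
\begin{equation}\label{normal}
|w^\perp|\le C|w|^2\quad\text{whenever } y+w\in N .
\end{equation}

Let $\Kc$ be the space of Killing fields of $(M,g_0)$ that vanish on $\Ga_1$. It is finite-dimensional, and trivial if $\Ga_1\ne\emptyset$. Korn's inequality $\|\xi\|_{H^1}\le C\|e(\xi)\|_{L^2}$ holds for the fields that vanish on $\Ga_1$ and are $L^2$-orthogonal to $\Kc$ \cite{CJ}. We also use the theorem of Friesecke, James and M\"uller \cite{FJM}: for a bounded Lipschitz domain $\Omega\subset\R^n$ and $v\in H^1(\Omega,\R^n)$,
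\begin{equation}\label{FJM}
\min_{Q\in SO(n)}\|\na v-Q\|_{L^2(\Omega)}\le C\,\|\dist(\na v,SO(n))\|_{L^2(\Omega)} .
\end{equation}
The constant is invariant under dilations, and uniform over boxes of bounded aspect ratio.

Throughout, $m\in\mathbb N$ and $1<p<\infty$ satisfy $(m+1)p>n$. Thus $W^{m+1,p}(M)$ is an algebra, $W^{m+2,p}(M)\subset C^1(M)$, and $W^{m,p}(M)\subset L^q(M)$ for some $q>n$, which we fix.

\section{Nonlinear elasticity}\label{s3}

The stored energy $W(x,E)\in[0,\infty]$ is a Borel function, defined for $I+2E>0$ and smooth near $E=0$. Put $\Sigma:=\partial W/\partial E$. As in \cite{GLM}, the reference configuration is a natural state with positive-definite elasticity tensor:
$$
W(x,0)=0,\qquad \Sigma(x,0)=0,\qquad A_0(x):=\frac{\partial^2W}{\partial E^2}(x,0)>0 .
$$

The loads are maps $f:M\to\R^\kappa$ and $h:\Ga_2\to\R^\kappa$. They exert on a deformation $\ph$ the forces $\Pi[\ph]f$ and $\Pi[\ph]h$, where $\Pi[\ph](x):=\Pi(x,\ph(x),D\ph(x))$. Here $\Pi(x,y,F):\R^\kappa\to T_yN$ is a given linear map, depending smoothly on $x$, $y$ and the orientation-preserving map $F:T_xM\to T_yN$. We assume that $\Pi[\ph_0](x)$ is onto for all $x$. Classical dead loads correspond to $N=\R^n$ and $\Pi=I$. Small multiples of any smooth live load are covered by adding a column to $\Pi$.

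The loads are \emph{conservative} if $\Pi(x,y,F)z=\na_y(z\cdot\Phi(x,y))$ for a smooth $\Phi:M\times N\to\R^\kappa$ with $|\Phi(x,y)|\le C(1+|y|)$. The total energy is then
$$
J[\psi]:=\int_MW(x,E[\psi])-\int_Mf\cdot\Phi(x,\psi)-\int_{\Ga_2}h\cdot\Phi(x,\psi).
$$

\begin{definition}
A \emph{solution} in a relatively open set $\Oc\subset M$ is a Lipschitz map $\ph:\Oc\to N$ such that $\det D\ph>0$ a.e., $\ph=\ph_0$ on $\Ga_1\cap\Oc$, the strain $E[\ph]$ stays in a compact set near which $W$ is $C^1$, and
\begin{equation}\label{VW}
\int_M\Sigma(x,E[\ph]):D\ph^TD\zeta=\int_M\Pi[\ph]f\cdot\zeta+\int_{\Ga_2}\Pi[\ph]h\cdot\zeta
\end{equation}
for all Lipschitz $\zeta:\Oc\to\R^d$ that are tangent to $N$ along $\ph$, have compact support in $\Oc$, and vanish on $\Ga_1$.
\end{definition}

Equation \eqref{VW} is the principle of virtual work of \cite[Proposition 6.2]{GLM}. For regular $\ph$ it is equivalent to the boundary value problem of \cite[Proposition 6.3]{GLM}.

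If $\ph$ is uniformly close to $\ph_0$, we write $\ph=\exp_{\ph_0}\xi$, meaning $\ph(x)=\exp_{\ph_0(x)}(D\ph_0(x)\xi(x))$. Taking $\zeta=\frac d{dt}|_{t=0}\exp_{\ph_0}(\xi+t\eta)$ turns \eqref{VW} into
\begin{equation}\label{VWxi}
\int_M\Tc:\na\eta+\Sc\cdot\eta=\int_M\Pc f\cdot\eta+\int_{\Ga_2}\Pc h\cdot\eta ,
\end{equation}
where $\Tc,\Sc,\Pc$ are functions of $(x,\xi,\na\xi)$, and $\Tc,\Sc$ are the derivatives of the energy density with respect to $\na\xi$ and $\xi$. These functions are smooth when $\xi$ is small and $I+\na\xi$ is close to $SO(n)$. Since $E[\ph]=e(\xi)+O(|\xi|^2+|\na\xi|^2)$, the left-hand side of \eqref{VWxi} vanishes at $\xi=0$, and its linear part is $\int_MA_0e(\xi):e(\eta)$.

\section{Rigidity estimates}\label{s4}

The set of admissible deformations is
$$
\Ac:=\{\psi\in H^1(M,N);\ \det D\psi>0\text{ a.e.},\ \psi=\ph_0\text{ on }\Ga_1\},
$$
and $\Ic\subset\Ac$ denotes the set of its smooth isometric immersions. For compact $N$, the first assertion below is due to Kupferman, Maor and Shachar \cite{KMS}.

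\begin{lemma}\label{compact}
If $(\psi_k)\subset\Ac$ is bounded in $L^2$ and $U[\psi_k]\to I$ in $L^2$, then a subsequence converges in $H^1$ to an element of $\Ic$. If $\Ga_1\neq\emptyset$, then $\Ic=\{\ph_0\}$.
\end{lemma}

\begin{proof}
A subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $\psi\in H^1(M,N)$. We have $|D\psi|\le\sqrt n$, so $\psi$ is Lipschitz. Let $x_0$ be an interior Lebesgue point of $D\psi$. Take a chart that is isometric at $x_0$, and let $P$ be the orthogonal projection onto $T_{\psi(x_0)}N\cong\R^n$. On the ball of radius $\ell$ about $x_0$,
$$
\dist(PD\psi_k,SO(n))\le C\big(\ell+|\psi_k-\psi|+|U[\psi_k]-I|\big).
$$
Applying \eqref{FJM} and letting $k\to\infty$, we find that the mean square distance on this ball from $PD\psi$ to some rotation is $O(\ell^2)$. Hence $D\psi$ is a.e.\ an orientation-preserving isometry. It follows that $\|D\psi_k\|_{L^2}\to\|D\psi\|_{L^2}$, so the convergence is strong.

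A Lipschitz map whose differential is a.e.\ an orientation-preserving isometry is smooth \cite[Theorem 1.1]{KMS}. Its differential is parallel, so the map is smooth up to $\Ga$ and is determined by its value and differential at one point. At a point of $\Ga_1$, these agree with those of $\ph_0$.
\end{proof}

Given $\iota\in\Ic$, define $\Lambda(\psi)\in\Kc$ by
$$
\int_M\Lambda(\psi)\cdot K=\int_M(\psi-\iota)\cdot D\iota\,K\quad\text{for all }K\in\Kc .
$$

\begin{lemma}\label{rigid}
For each $\iota\in\Ic$ there are $\de,C>0$ such that
$$
\|\psi-\ph\|_{H^1}\le C\,\|U[\psi]-U[\ph]\|_{L^2}
$$
whenever $\ph,\psi\in\Ac$, $\|\ph-\iota\|_{C^1}+\|\psi-\iota\|_{H^1}\le\de$, and $\Lambda(\ph)=\Lambda(\psi)$.
\end{lemma}

\begin{proof}
Put $w:=\psi-\ph$ and $\varrho:=|U[\psi]-U[\ph]|$. We first show that
\begin{equation}\label{garding}
\|Dw\|_{L^2}\le C(\|\varrho\|_{L^2}+\|w\|_{L^2}).
\end{equation}
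Fix $x_0\in M$ and a chart, isometric at $x_0$, that maps a small neighborhood $\Omega$ of $x_0$ onto a ball or half-ball. Identify $T_{\iota(x_0)}N$ with $\R^n$ through $D\iota(x_0)$, and let $P$ be the orthogonal projection onto it. For $y\in N$ near $\iota(x_0)$, write $P|_{T_yN}=S_yV_y$ with $V_y$ an isometry and $S_y$ symmetric and close to $I$.

By polar decomposition, $D\psi=RD\ph+O(\varrho)$ for an orientation-preserving isometry $R:T_\ph N\to T_\psi N$. Where $|w|$ is below a small fixed number, set $Q:=V_\psi RV_\ph^{-1}\in SO(n)$. Then
$$
Dw=V_\ph^{-1}(Q-I)V_\ph D\ph+O(\varrho+|w|),\qquad
G:=PDw=S_\ph(Q-I)V_\ph D\ph+O(\varrho+|w|).
$$
Given a small $\vartheta>0$, the matrices $S_\ph$ and $V_\ph D\ph$ are within $\vartheta$ of $I$ if $\Omega$ and $\de$ are small. Therefore
$$
|Dw|\le C(|G|+\varrho+|w|),\qquad \dist(I+G,SO(n))\le C_n\vartheta|G|+C(\varrho+|w|),
$$
where $C_n$ depends only on $n$. Both inequalities also hold where $|w|$ is not small, because $|Dw|\le C(1+\varrho)$.

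Apply \eqref{FJM} to $x+Pw$, and let $Q_0$ be the resulting rotation. Integrating $Q_0-I=(Q_0-I-G)+\na(Pw)$ against a bump function in $\Omega$ gives
$$
\|Q_0-I\|_{L^2(\Omega)}\le C_n\|I+G-Q_0\|_{L^2(\Omega)}+C\|w\|_{L^2}.
$$
Hence $\|G\|_{L^2(\Omega)}\le C_n\vartheta\|G\|_{L^2(\Omega)}+C(\|\varrho\|_{L^2}+\|w\|_{L^2})$. Choosing $\vartheta$ small and covering $M$ by finitely many sets $\Omega$ yields \eqref{garding}.

If the lemma were false, there would be pairs $(\ph_k,\psi_k)$ with $\ph_k\to\iota$ in $C^1$, $t_k:=\|w_k\|_{H^1}\to0$, and $\|\varrho_k\|_{L^2}/t_k\to0$. A subsequence of $w_k/t_k$ converges weakly in $H^1$ to some $v$, and $v\ne0$ by \eqref{garding}. By \eqref{normal}, $v=D\iota\,\xi$ for a vector field $\xi$, which vanishes on $\Ga_1$. Now
\begin{equation}\label{Ediff}
E[\psi]-E[\ph]=\sym(D\ph^TDw)+\tfrac12Dw^TDw,
\end{equation}
and the left-hand side is bounded by $C\varrho(1+\varrho)$. Dividing by $t_k$ and passing to the limit gives $e(\xi)=0$, so $\xi\in\Kc$. But $\Lambda(\ph_k)=\Lambda(\psi_k)$ makes $\xi$ orthogonal to $\Kc$. This is a contradiction.
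\end{proof}

\section{Existence theorem in nonlinear elasticity}\label{s5}

In this section $\Ga_0=\emptyset$, and $\|(f,h)\|:=\|f\|_{W^{m,p}(M)}+\|h\|_{W^{m+1-1/p,p}(\Ga_2)}$.

\begin{theorem}\label{exist}
There are $\ep,\de,C>0$ such that the following holds whenever $\|(f,h)\|<\ep$.

(a) If $\Ga_1\ne\emptyset$, there is exactly one solution $\ph=\exp_{\ph_0}\xi$ in $M$ with $\|\xi\|_{W^{m+2,p}}<\de$. It satisfies $\|\xi\|_{W^{m+2,p}}\le C\|(f,h)\|$, and it is injective if $\ph_0$ is.

(b) Assume that the loads are conservative, that
\begin{equation}\label{coercive}
W(x,E)\ge c\,|(I+2E)^{1/2}-I|^2\quad\text{for some }c>0,
\end{equation}
and that either $\Ga_1\ne\emptyset$ or $N$ is compact. Then $J$ attains its minimum over $\Ac$. Every minimizer is an orientation-preserving immersion of class $W^{m+2,p}$ and a solution in $M$.

(c) Under the assumptions of (b), if $\Ga_1\neq\emptyset$, the solution of (a) is the only minimizer.
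\end{theorem}

\begin{proof}
(a) We solve a more general problem, which is needed for (b). Fix $\iota\in\Ic$. It is a natural state, since $\iota^*\hat g=g_0$. Given $\lambda\in\Kc$, we seek $\ph=\exp_\iota\xi$, with $\xi\in W^{m+2,p}$ vanishing on $\Ga_1$, and $\mu\in\Kc$, such that $\Lambda(\ph)=\lambda$ and \eqref{VW} holds with the term $\int_M\zeta\cdot D\iota\,\mu$ added to its right-hand side.

Since $W^{m+1,p}$ is an algebra, the strong form of these equations is given by a smooth map with values in $W^{m,p}\times W^{m+1-1/p,p}(\Ga_2)\times\Kc$. At the origin, its derivative with respect to $(\xi,\mu)$ is
$$
(\xi,\mu)\mapsto\big(-\divop(A_0e(\xi))-\mu,\ (A_0e(\xi))\nu|_{\Ga_2},\ \text{the $L^2$-projection of $\xi$ on }\Kc\big),
$$
where $\nu$ is the unit outer normal. This is an isomorphism. Indeed, $\mu$ is determined by testing with $\Kc$, and Korn's inequality then gives a unique weak solution. The weak solution is in $W^{m+2,p}$ by \cite{ADN}, because the two boundary conditions are imposed on different components of $\Ga$.

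The implicit function theorem thus provides, for small $\tau:=|\lambda|+\|(f,h)\|$, a locally unique solution $(\ph_\lambda,\mu)$. It depends continuously on the data, and $\|\xi\|_{W^{m+2,p}}+|\mu|\le C\tau$. If $\Ga_1\ne\emptyset$, then $\Kc=\{0\}$ and $\iota=\ph_0$. This proves (a), since embeddings form an open set in $C^1(M,N)$.

(b) We claim that, if $\|\psi-\iota\|_{H^1}$ and $\|(f,h)\|$ are small enough,
\begin{equation}\label{relative}
J[\psi]\ge J[\ph_\lambda]+c\,\|\psi-\ph_\lambda\|_{H^1}^2\qquad\text{for }\psi\in\Ac\text{ and }\lambda:=\Lambda(\psi).
\end{equation}
Write $\ph:=\ph_\lambda$, $w:=\psi-\ph$ and $\Sigma_\ph:=\Sigma(x,E[\ph])=O(\tau)$. For small $\tau$ we have, pointwise,
$$
W(x,E[\psi])\ge W(x,E[\ph])+\Sigma_\ph:(E[\psi]-E[\ph])+c\,|U[\psi]-U[\ph]|^2 .
$$
For $E[\psi]$ in a fixed small ball, this follows from the uniform convexity of $W$ there. Outside that ball, \eqref{coercive} bounds the left-hand side below by $c(1+|U[\psi]|^2)$, while the first two terms on the right are $O(\tau)(1+|U[\psi]|^2)$.

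Split $w=w^\top+w^\perp$ at the point $\ph(x)$. Differentiating a local normal frame shows that $|D\ph^TD(w^\perp)|\le C|w^\perp|$. Hence, by \eqref{Ediff} and \eqref{normal},
$$
\int_M\Sigma_\ph:(E[\psi]-E[\ph])=\int_M\Sigma_\ph:D\ph^TD(w^\top)+O(\tau)\|w\|_{H^1}^2 .
$$
By density, $w^\top$ may be used as a test field in the equation for $\ph$. The multiplier contributes
$$
\int_Mw^\top\cdot D\iota\,\mu=-\int_Mw^\perp\cdot D\iota\,\mu=O(\tau)\|w\|^2_{L^2},
$$
because $\Lambda(\psi)=\Lambda(\ph)$. Moreover $|\Phi(x,\psi)-\Phi(x,\ph)-\partial_y\Phi(x,\ph)w^\top|\le C|w|^2$, with $f\in L^q$ and $h\in L^\infty$. So the work of the loads along $w^\top$ equals the increment of their potential, up to $O(\tau)\|w\|^2_{H^1}$. Altogether,
$$
J[\psi]-J[\ph]\ge c\,\|U[\psi]-U[\ph]\|_{L^2}^2-C\tau\|w\|^2_{H^1},
$$
and \eqref{relative} follows from Lemma \ref{rigid}.

By Lemma \ref{compact}, $\Ic$ is compact in $H^1$. Cover it by finitely many open balls, centered in $\Ic$, in whose closures \eqref{relative} holds. Every $\psi\in\Ac$ satisfies $\|\psi\|_{H^1}\le C(1+\|U[\psi]-I\|_{L^2})$, by Poincar\'e's inequality or by the compactness of $N$. Thus $J$ is bounded below, and $J[\psi]\le J[\ph_0]+\ep$ implies $\|U[\psi]-I\|_{L^2}^2\le C\ep$. If $\ep$ is small, Lemma \ref{compact} shows that all such $\psi$ lie in the union of the balls.

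Take a minimizing sequence $(\psi_k)$ contained in one ball, with $\lambda_k:=\Lambda(\psi_k)\to\lambda$. Then $J[\ph_\lambda]=\lim J[\ph_{\lambda_k}]\le\lim J[\psi_k]$, so $\ph_\lambda$ is a minimizer. Conversely, any minimizer $\psi$ lies in one of the balls, and $\psi=\ph_{\Lambda(\psi)}$ by \eqref{relative}. It is therefore an immersion of class $W^{m+2,p}$ with small strain, and its first variation gives \eqref{VW}.

(c) There is a single ball in this case, and $\lambda=0$.
\end{proof}

\begin{remark}
(a) Part (a) is the argument of \cite{Ciarlet,GLM}, stated for smooth data; the new assertions are (b) and (c). The use of rigidity to prove minimality goes back to \cite{Mardare}, and the reduction to a finite-dimensional problem to \cite{CMW}.

(b) Saint Venant--Kirchhoff materials satisfy \eqref{coercive}. Some assumption on $N$ is needed when $\Ga_1=\emptyset$, as a constant force in $\R^n$ shows.

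(c) The distance from $\psi$ to $\Ic$ is in general not bounded by a multiple of $\|U[\psi]-I\|_{L^2}$ \cite{CDM2}. This is why $\psi$ is compared with $\ph_\lambda$ rather than with an isometric immersion.
\end{remark}

\section{Linearized elasticity near the interface}\label{s6}

Write $x=(x_1,x_2,z)\in\R^2\times\R^{n-2}$, let $(r,\theta)$ be polar coordinates in the $(x_1,x_2)$-plane, and set
$$
\Hb:=\{x_2>0\},\qquad \Db:=\{x_2=0,\ x_1\ge0\},\qquad B_\ell:=\{x\in\overline\Hb;\ |x|<\ell\}.
$$
The set $\{r=0\}$ is called the \emph{edge}, and $\|\cdot\|$ denotes the $L^2$-norm. Let $A$ be a constant symmetric tensor with $AG:G\ge c|\sym G|^2$. Korn's inequality in a half-space gives
\begin{equation}\label{korn}
a(v,v)\ge c\|\na v\|^2\quad\text{for }v\in H^1(\Hb,\R^n),\qquad\text{where } a(v,\eta):=\int_\Hb A\na v:\na\eta .
\end{equation}

Let $\Vc$ be the space of compactly supported Lipschitz maps $\overline\Hb\to\R^n$ that vanish on $\Db$. If $v$ vanishes on $\Db$ and $\mu=\mu(r,z)\ge0$ is any weight, Poincar\'e's inequality in $\theta$ gives
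\begin{equation}\label{hardy}
\|\mu v/r\|\le C\|\mu\na v\| .
\end{equation}
Dually, for a vector field $s$, the tensor field $R_s:=r\big(\int_\theta^\pi s\,d\theta'\big)\otimes e_\theta$ satisfies
\begin{equation}\label{div}
\int s\cdot\eta=\int R_s:\na\eta\quad\text{for }\eta\in\Vc,\qquad \|\mu R_s\|\le C\|\mu rs\| .
\end{equation}

The first lemma is an a priori estimate of the type introduced by Kondrat'ev \cite{Kondratev}.

\begin{lemma}\label{apriori}
There are $\gamma\in(\frac12,1)$ and $C$ with the following property, where $\|F\|_*:=\|F\|+\|r^{-\gamma}F\|$. If $v\in\Vc$ and $a(v,\eta)=\int R:\na\eta$ for all $\eta\in\Vc$, then $\|\na v\|_*\le C\|R\|_*$.
\end{lemma}

\begin{proof}
The unweighted estimate follows from \eqref{korn}. For $\omega\in\R^{n-2}$, let $\na_\omega:=(\partial_1,\partial_2,i\omega)$ act on functions on the half-plane $\R^2_+$. Applying \eqref{korn} to $\phi(x_1,x_2)e^{i\omega\cdot z}$, cut off on a large scale in $z$, gives
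\begin{equation}\label{korn2}
\int_{\R^2_+}A\na_\omega\phi:\overline{\na_\omega\phi}\ge c\|\na_\omega\phi\|^2 .
\end{equation}
By a Fourier transform in $z$, it suffices to prove $\|r^{-\gamma}\na_\omega v\|\le C\|r^{-\gamma}R\|$ for the corresponding problem in $\R^2_+$. By scaling, we may assume that $\omega=0$ or $|\omega|=1$.

\emph{The case $\omega=0$.} For $\lambda\in\mathbb C$, and for $\phi,\phi_1\in H^1(0,\pi;\mathbb C^n)$ vanishing at $0$, define
$$
a_\lambda(\phi,\phi_1):=\int_0^\pi A(\lambda\phi\otimes e_r+\phi'\otimes e_\theta):(-\lambda\bar\phi_1\otimes e_r+\bar\phi_1'\otimes e_\theta)\,d\theta ,
$$
and put $|\phi|_\tau^2:=(1+\tau^2)\|\phi\|^2+\|\phi'\|^2$ for $\tau\in\R$. Applying \eqref{korn2} to $r^{i\tau}\phi(\theta)$, cut off on a large scale in $\log r$, gives $a_{i\tau}(\phi,\phi)\ge c|\phi|_\tau^2$. For $0\le\gamma\le1$,
$$
|(a_{\gamma+i\tau}-a_{i\tau})(\phi,\phi_1)|\le C(1+|\tau|)^{-1}|\phi|_\tau|\phi_1|_\tau ,
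$$
so $a_{\gamma+i\tau}$ is uniformly coercive for large $|\tau|$. Since $a_\lambda-a_0$ is compact and polynomial in $\lambda$, the analytic Fredholm theorem shows that $a_\lambda$ is invertible except at finitely many points of the strip $0\le\operatorname{Re}\lambda\le1$. Choose $\gamma\in(\frac12,1)$ so that the line $\operatorname{Re}\lambda=\gamma$ avoids them. The inverse of $a_{\gamma+i\tau}$ is then bounded uniformly in $\tau$ for the norms $|\cdot|_\tau$.

Put $t:=\log r$. Since $v$ is Lipschitz and $\gamma<1$, the function $\tilde v:=r^{-\gamma}v$ belongs to $H^1(\R\times(0,\pi))$ in the variables $(t,\theta)$. Use test functions $r^{-\gamma}\tilde\eta$ and take the Fourier transform in $t$. For a.e.\ $\tau$ we obtain
$$
\big|a_{\gamma+i\tau}(\widehat{\tilde v}(\tau),\phi_1)\big|\le C\,\big\|\widehat{r^{1-\gamma}R}(\tau)\big\|\,|\phi_1|_\tau\quad\text{for all }\phi_1 .
$$
Plancherel's theorem now gives the estimate.

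\emph{The case $|\omega|=1$.} The weight $\mu:=(L+r)^{-\gamma}$ satisfies $|\na\mu|\le\mu/L$. Test with $\mu^2v$ and apply \eqref{korn2} to $\mu v$. Since $|v|\le|\na_\omega v|$, a large fixed $L$ yields
\begin{equation}\label{far}
\|\mu\na_\omega v\|\le C\|\mu R\|\le C\|r^{-\gamma}R\| .
\end{equation}
This settles the region $r\ge1$. Let $\chi(r)$ be a cutoff equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. Then $\chi v$ solves the problem with $\omega=0$ and right-hand side $\int R_1:\na_0\bar\eta+s_1\cdot\bar\eta$, where $R_1,s_1$ are supported in $r\le2$ and
$$
|R_1|\le C(|R|+|v|),\qquad |s_1|\le C(|R|+|\na_\omega v|).
$$
As $r^{1-\gamma}$ is bounded there, \eqref{hardy} and \eqref{far} bound $\|r^{-\gamma}\chi v\|$, $\|r^{-\gamma}R_1\|$ and $\|r^{1-\gamma}s_1\|$ by $C\|r^{-\gamma}R\|$. The first case and \eqref{div} complete the proof.
\end{proof}

We next show that some load stays at a positive distance from those of Lipschitz solutions. The proof moves the edge, as one does to compute an energy release rate in fracture mechanics.

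\begin{lemma}\label{obstruction}
There are $b_0\in C_c^\infty(B_1,\R^n)$ and $c>0$ such that, if $v\in\Vc$ and
$$
a(v,\eta)=\int b_0\cdot\eta+R:\na\eta\quad\text{for all }\eta\in\Vc,
$$
then $\|R\|_*\ge c\,(1+\|\na v\|_*)$.
\end{lemma}

\begin{proof}
By Lemma \ref{apriori} and \eqref{div}, it is enough to obtain $\|R\|_*\ge c$. A dilation takes care of the support. So suppose that, for every $b\in C_c^\infty(\overline\Hb,\R^n)$, the equation with $b$ in place of $b_0$ has solutions $v\in\Vc$ with $\|R\|_*$ arbitrarily small.

For $0\le t\le1$, let $X_t$ be the completion for $\|\na\cdot\|$ of the translate of $\Vc$ by $te_1$, and let $r_t$ be the distance to the translated edge. By \eqref{hardy}, the $X_t$ are function spaces, and they increase with $t$. Fix $b$, and let $v_t\in X_t$ satisfy $a(v_t,\eta)=\int b\cdot\eta$ for all $\eta\in X_t$. By our assumption, applied to the translates of $b$, $v_t$ is the limit in $X_t$ of Lipschitz maps to which Lemma \ref{apriori} applies. Fatou's lemma gives
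$$
\|r_t^{-\gamma}\na v_t\|\le C_b\quad\text{for }0\le t\le1 .
$$

Let $0\le t<t+\ell\le1$ and $y:=v_{t+\ell}-v_t$. Then $y$ is $a$-orthogonal to $X_t$. Let $\chi(r_t)$ be a cutoff equal to $1$ for $r_t\le2\ell$ and to $0$ for $r_t\ge3\ell$. We have $(1-\chi)y\in X_t$. By \eqref{hardy} about the edge of $X_{t+\ell}$, we also have $\|\na(\chi y)\|+\ell^{-1}\|\chi y\|\le C\|\na y\|$. Hence
$$
a(y,y)=a(y,\chi y)=\int b\cdot\chi y-a(v_t,\chi y)\le C_b(\ell+\ell^\gamma)\|\na y\| ,
$$
so that $a(y,y)\le C_b\ell^{2\gamma}$. The increments of $t\mapsto v_t$ over disjoint intervals are $a$-orthogonal. Dividing $[0,1]$ into $k$ equal parts gives $a(v_1-v_0,v_1-v_0)\le C_bk^{1-2\gamma}$. Since $2\gamma>1$, we conclude that $v_1=v_0$.

Now choose $\phi\in C_c^\infty(\overline\Hb,\R^n)$, supported in $\{0<x_1<1\}$, with non-zero trace and with $(A\na\phi)e_2=0$ on $\partial\Hb$. This is possible because the last condition only prescribes $\partial_2\phi$ on $\partial\Hb$ in terms of the trace: the matrix $\xi\mapsto(A(\xi\otimes e_2))e_2$ is positive-definite. For $b:=-\divop(A\na\phi)$ we have $v_1=\phi\notin X_0$, which is a contradiction.
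\end{proof}

The next definition describes the difference of two solutions of the nonlinear problem.

\begin{definition}
Let $\Oc\subset\overline\Hb$ be relatively open. A Lipschitz map $w:\Oc\to\R^n$ vanishing on $\Db\cap\Oc$ is an \emph{$\ep$-solution with load $b$} in $\Oc$ if there are $R$ and $s$ such that
$$
a(w,\eta)=\int(b+s)\cdot\eta+R:\na\eta,\qquad |R|+r|s|\le\ep\big(|\na w|+|w|/r+r|b|\big),
$$
the equation holding for all $\eta\in\Vc$ supported in $\Oc$.
\end{definition}

This notion is invariant under translations along the edge. It is also invariant under scaling: if the load of $w$ is $\alpha b(\cdot/\rho)$, then $w(\rho\,\cdot)/(\alpha\rho^2)$ is an $\ep$-solution with load $b$.

\begin{lemma}\label{growth}
There are $\ep_1,\beta,c,C>0$ such that the following holds.

(a) If $w$ is an $\ep_1$-solution with load $b$ in $\Oc$, and $\chi\ge0$ is Lipschitz with compact support in $\Oc$, then
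$$
\|\na(\chi w)\|\le C(\|w\otimes\na\chi\|+\|r\chi b\|).
$$

(b) If $w$ is an $\ep_1$-solution with load $b_0$ in $B_L$, where $L\ge1$, then
$$
1+\|\na w\|^2_{L^2(B_L)}\ge cL^\beta .
$$
\end{lemma}

\begin{proof}
(a) Put $X:=\|\na(\chi w)\|$ and $Z:=\|w\otimes\na\chi\|+\|r\chi b\|$. We have
$$
a(\chi w,\chi w)=a(w,\chi^2w)+\int A(w\otimes\na\chi):(w\otimes\na\chi).
$$
The equation, \eqref{korn}, and \eqref{hardy} applied to $\chi w$ give $cX^2\le C\ep_1(X+Z)^2+CZ(X+Z)$. This proves (a) for small $\ep_1$.

(b) Let $\ell\ge1$ with $2\ell<L$, and let $S:=B_{2\ell}\setminus B_\ell$. Let $\chi$ be a radial cutoff, equal to $1$ on $B_\ell$ and to $0$ outside $B_{2\ell}$, with $|\na\chi|\le1/\ell$. Then $v:=\chi w\in\Vc$ satisfies $a(v,\eta)=\int(b_0+\tilde s)\cdot\eta+\tilde R:\na\eta$ for all $\eta\in\Vc$, where
$$
\tilde R:=\chi R+A(w\otimes\na\chi),\qquad \tilde s:=\chi s+(R-A\na w)\na\chi .
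$$
Consequently
$$
|\tilde R|+r|\tilde s|\le\ep_1\big(|\na v|+|v|/r+r|b_0|\big)+C\,\frac r\ell\,\big(|\na w|+|w|/r\big)\mathbf 1_S .
$$
On $S$ we have $(1+r^{-\gamma})r/\ell\le4$, and $\mathbf 1_S$ depends only on $(r,z)$. Lemma \ref{obstruction}, together with \eqref{hardy} and \eqref{div}, therefore gives
$$
c\,(1+\|\na v\|_*)\le\|\tilde R+R_{\tilde s}\|_*\le C\ep_1(1+\|\na v\|_*)+C\|\na w\|_{L^2(S)} .
$$
For small $\ep_1$, it follows that $\|\na w\|^2_{L^2(S)}\ge c\,(1+\|\na w\|^2_{L^2(B_\ell)})$. Thus $1+\|\na w\|^2_{L^2(B_\ell)}$ is multiplied by at least $1+c$ each time $\ell$ is doubled, which proves (b).
\end{proof}

The last lemma iterates a Caccioppoli inequality, an idea used for linear equations in \cite{BH,KRS}.

\begin{lemma}\label{entropy}
Let $\mathcal U$ be a bounded subset of $L^2(B_\ell,\R^n)$ such that the difference of any two of its elements is an $\ep_1$-solution with zero load in $\{\ell/4<|x|<\ell\}$. Then, for each integer $k\ge1$, $\mathcal U$ can be split into at most $\exp(Ck^{n+1})$ classes, each of diameter at most $C2^{-k}$ in $L^2(\{\ell/2<|x|<3\ell/4\})$. The constant $C$ depends only on $A$, $n$ and the bound on $\mathcal U$.
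\end{lemma}

\begin{proof}
For $0\le j\le k$, let
$$
\Oc_j:=\Big\{x\in\overline\Hb;\ \frac\ell4+\frac{j\ell}{4k}<|x|<\ell-\frac{j\ell}{4k}\Big\}.
$$
It suffices to split a class of diameter at most $D$ in $L^2(\Oc_j)$ into $\exp(Ck^n)$ classes of diameter at most $D/2$ in $L^2(\Oc_{j+1})$.

Tile $\Hb$ by cubes of side $\vartheta\ell/k$, with $\vartheta$ small. Let $\Omega$ be the union of the cubes that meet $\Oc_{j+1}$, and let $P$ be the operator of averaging over each of them. If $w$ is the difference of two elements of the class, Lemma \ref{growth}(a) gives $\|\na w\|_{L^2(\Omega)}\le CkD/\ell$. By Poincar\'e's inequality, $\|w-Pw\|_{L^2(\Omega)}\le C\vartheta D$, which is at most $D/4$ once $\vartheta$ is fixed small enough. The image of the class under $P$ has diameter at most $D$ in a Euclidean space of dimension at most $Ck^n$. It can therefore be split into $17^{Ck^n}$ sets of diameter at most $D/4$. Their preimages are the required classes.
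\end{proof}

\section{Non-existence theorem in nonlinear elasticity}\label{s7}

In this section $\Ga_0\ne\emptyset$ and $h=0$. The space of loads $Y$ is either $W^{m,p}(M,\R^\kappa)$ or the Fr\'echet space $C^\infty(M,\R^\kappa)$. In both cases $Y$ is a Baire space, embedded in $L^q$, in which smooth maps are dense.

Fix $x_0\in\Ga_0$ and a chart centered at $x_0$ in which $M$, $\overline{\Ga_1}$ and $\Ga_0$ become $\overline\Hb$, $\Db$ and the edge. After a linear change of coordinates preserving these sets, $g_0(0)=I$. Let $u$ denote the components of $\xi$. In the chart, \eqref{VWxi} keeps its form, with the Lebesgue measure, the ordinary gradient $G=\na u$, and new smooth functions $\Tc,\Sc,\Pc$ of $(x,u,G)$. The tensor $A:=\partial_G\Tc(0,0,0)$ is of the kind considered in Section \ref{s6}.

We first show that small strains exclude large rotations near $\Ga_0$. This is a regularity argument for gradients of small mean oscillation, in the spirit of \cite{John,KT}.

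\begin{lemma}\label{rotation}
There are $\de_1,C_1>0$, independent of $x_0\in\Ga_0$ and $f\in L^q$, with the following property. If $0<\de\le\de_1$ and $\ph$ is a solution near $x_0$ with $|E[\ph]|\le\de$ a.e., then $\ph=\exp_{\ph_0}\xi$ with $|\xi|+|\na\xi|\le C_1\de$ a.e.\ in some neighborhood of $x_0$.
\end{lemma}

\begin{proof}
The charts can be chosen with bounds uniform in $x_0$, since $\Ga_0$ is compact. As $\ph$ is Lipschitz and $\ph(x_0)=\ph_0(x_0)$, the field $u$ is defined and Lipschitz near $0$, with $u(0)=0$. In a small neighborhood of $0$, $\dist(I+G,SO(n))\le C\de$.

Consider the boxes $\Qs=\Qs(x,\ell):=\{y\in\Hb;\ |y-x|_\infty<\ell\}$, $x\in\overline\Hb$, in this neighborhood. Let $G_\Qs$ be the mean of $G$ on $\Qs$, let $\|\cdot\|_\Qs$ be the root mean square on $\Qs$, and put $\osc\Qs:=\|G-G_\Qs\|_\Qs$. By \eqref{FJM}, both $\osc\Qs$ and $\dist(I+G_\Qs,SO(n))$ are at most $C\de$.

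Suppose that $\overline\Qs$ does not meet the edge. Let $\Tc_\Qs$ and $A_\Qs$ be the values of $\Tc$ and $\partial_G\Tc$ at $(x,u(x),G_\Qs)$. By frame-indifference, $A_\Qs$ is close to the form $F\mapsto A(Q^TF):(Q^TF)$ for some $Q\in SO(n)$, so it satisfies \eqref{korn}. Let $v$ agree with $u$ on $\partial\Qs\setminus\Ga_2$ and satisfy
$$
\int_\Qs\big(\Tc_\Qs+A_\Qs(\na v-G_\Qs)\big):\na\eta=0\quad\text{for all $\eta$ vanishing on }\partial\Qs\setminus\Ga_2 .
$$
Subtract this from \eqref{VWxi} and test with $u-v$. Taylor's formula and the John--Nirenberg inequality give
$$
\|G-\na v\|_\Qs\le C\big\|\,|G-G_\Qs|^2\big\|_\Qs+C_f\ell^{1-n/q}\le C\|G\|^2_{BMO(\Qs)}+C_f\ell^{1-n/q}.
$$
Moreover,
$$
\sup_{\Qs(x,\ell/4)}|\na^2v|\le C\ell^{-1}\|\na v-G_\Qs\|_\Qs .
$$
If $x_2\ge\ell/2$, this is the interior estimate for a system with constant coefficients. Otherwise we apply the boundary estimates \cite{ADN} to the derivatives of $v$ along the flat face, and recover $\partial_2^2v$ from the equation. On a free face, $\partial_jv-G_\Qs e_j$ ($j\ne2$) satisfies the homogeneous traction condition. On a clamped face, $\partial_jv$ vanishes, and the trace inequality gives $|G_\Qs e_j|\le C\|\na v-G_\Qs\|_\Qs$. Hence, for $0<\vartheta\le1/4$,
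\begin{equation}\label{decay}
\osc\Qs(x,\vartheta\ell)\le C\vartheta\osc\Qs+C_\vartheta\big(\|G\|_{BMO(\Qs)}^2+C_f\ell^{1-n/q}\big).
\end{equation}

Let $\bar x\in\Hb$ be a Lebesgue point of $G$ close to $0$, and put $\ell_0:=r(\bar x)/10$ and $\ell_j:=\vartheta^j\ell_0$. Let $\phi_j$ be the supremum of $\osc\Qs(x,\ell)$ over $\ell\le\ell_j$ and $|x-\bar x|_\infty\le2\ell_j$. By \eqref{decay},
$$
\phi_{j+1}\le(C\vartheta+C_\vartheta\de)\phi_j+C_{\vartheta,f}\,\ell_j^{1-n/q}.
$$
Choose $\vartheta$, then $\de_1$, so that the first factor is at most $1/2$. If $\bar x$ is close enough to $0$, we get $\sum_j\phi_j\le C\de$, and hence $|G(\bar x)-G_{\Qs(\bar x,\ell_0)}|\le C\de$.

Finally, apply \eqref{FJM} on a box of size $2r(\bar x)$ centered on the edge and containing $\Qs(\bar x,\ell_0)$. There $I+G$ is within $C\de$, in mean square, of a rotation $Q$. Since $u=0$ on $\Db$, the trace inequality gives $|(Q-I)e_j|\le C\de$ for $j\neq2$, and so $|Q-I|\le C\de$. Therefore $|G(\bar x)|\le C\de$.
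\end{proof}

We can now state the main result. Its last part uses the following condition, in which $\nu$ is the unit normal to $\Ga$:
\begin{equation}\label{H}
\Sigma(x,E)\nu\ne0\quad\text{for all $x\in\Ga_0$ and all $E\ne0$ that vanish on }T_x\Ga\times T_x\Ga .
\end{equation}

\begin{theorem}\label{nonexist}
Suppose that $\Ga_0\neq\emptyset$. There is $\de>0$ such that the following holds.

(a) The loads $f\in Y$ with $\|f\|_{L^q}\le\de$ for which there is a solution $\exp_{\ph_0}\xi$ in $M$ with $|\xi|+|\na\xi|\le\de$ a.e.\ form a nowhere dense subset of $Y$.

(b) If $n\ge3$, there is a dense $G_\de$ set $\mathcal G\subset Y$ such that, for $f\in\mathcal G$, no point of $\Ga_0$ has a neighborhood in which there is a solution with $|E[\ph]|\le\de$ a.e.

(c) Assume in addition that $W$ is of class $C^1$ for $I+2E>0$ and satisfies \eqref{H}. Then, for $f\in\mathcal G$, no immersion of class $C^1$ is a solution in a neighborhood of a point of $\Ga_0$. In particular, none is a solution in $M$.
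\end{theorem}

\begin{proof}
We work in the chart at $x_0$. Let $\Theta$ be a right inverse of $\Pc(0,0,0)$. There is $\de_0>0$ with the following property.
\begin{quote}
$(*)$ Let $u_1,u_2$ be solutions with loads $f_1,f_2$ in a half-ball $B\subset B_{\de_0}$ centered on the edge. Assume that $|u_i|+|\na u_i|\le\de_0$, $r|f_2|\le\de_0$ and $f_1-f_2=\Theta b$ in $B$. Then $w:=u_1-u_2$ is an $\ep_1$-solution with load $b$ in $B$.
\end{quote}
Indeed, with $\Tc_i:=\Tc(x,u_i,\na u_i)$, and similarly for $\Sc_i$ and $\Pc_i$, take
$$
R:=A\na w-(\Tc_1-\Tc_2),\qquad s:=(\Pc_1\Theta-I)b+(\Pc_1-\Pc_2)f_2-(\Sc_1-\Sc_2).
$$
The mean value theorem gives $|R|+r|s|\le C\de_0(|\na w|+|w|/r+r|b|)$.

(a) Let $S$ be the set of loads in question. Let $w$ be the difference of the displacements for two loads $f_1,f_2\in S$. Subtract the equations \eqref{VWxi} and test with $w$. By Korn's inequality, and Sobolev's inequality with $q>n$, we find for small $\de$ that
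\begin{equation}\label{stable}
\|w\|_{H^1}^2\le C\int_M|f_1-f_2|\,|w| .
\end{equation}
In particular, $S$ is closed. Suppose that it has an interior point $f$, which we may take smooth. Fix $\ell\le\de_0$ with $\ell\|f\|_\infty\le\de_0$, and let $\rho<\ell$. For small $\alpha>0$, the load $f+\alpha\Theta b_0(\cdot/\rho)$ also belongs to $S$. By \eqref{stable} and \eqref{hardy}, the difference of the two displacements satisfies $\|w\|_{H^1}\le C\alpha\rho^{1+n/2}$.

By $(*)$, the map $\tilde w:=w(\rho\,\cdot)/(\alpha\rho^2)$ is an $\ep_1$-solution with load $b_0$ in $B_{\ell/\rho}$. It satisfies $\|\na\tilde w\|_{L^2(B_{\ell/\rho})}\le C$, with $C$ independent of $\rho$. This contradicts Lemma \ref{growth}(b) when $\rho$ is small.

(b) For a half-ball $B\subset B_{\de_0}$ centered on the edge, let $S_B$ be the set of $f\in Y$ that admit a solution in $B$ with $|u|+|\na u|\le\de_0$. We show that $S_B$ is closed and has empty interior.

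Let $f_j\in S_B$ converge to $f$. A subsequence of the solutions $u_j$ converges uniformly. Put $w:=u_i-u_j$, and test the difference of the equations with $\chi^2w$, where $\chi$ is a cutoff. This gives $\int\chi^2(\Tc_i-\Tc_j):\na w=O(\|w\|_\infty)$. By \eqref{korn}, and after decreasing $\de_0$ once and for all, $\|\chi\na w\|^2=O(\|w\|_\infty)$. So the gradients converge in $L^2_{\rm loc}$, and the limit is a solution for $f$. Hence $S_B$ is closed.

Suppose that $S_B$ has an interior point $f$, which we may take smooth. Fix a concentric half-ball contained in $B$, of radius $\ell$ with $\ell(\|f\|_\infty+1)\le\de_0$. After a translation along the edge, we call it $B_\ell$. Fix $\sigma$ with $\beta(\sigma-n-2)>n+2$, and for a large integer $k$ set
$$
K:=k^{n+2},\qquad \rho:=k^{-\sigma},\qquad \alpha:=2^{-k/2},\qquad x^i:=\frac{i\ell}{8K}\,e_3\quad(1\le i\le K).
$$
The points $x^i$ lie on the edge; this is where $n\ge3$ is used. For each subset $T$ of $\{1,\dots,K\}$, define
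$$
f_T:=f+\alpha\sum_{i\in T}\Theta\,b_0\Big(\frac{x-x^i}\rho\Big).
$$
For large $k$, the terms of the sum have disjoint supports contained in $B_{\ell/4}$. Since $\alpha$ decays exponentially and $\rho$ only polynomially, $f_T\to f$ in $C^\infty$ as $k\to\infty$, uniformly in $T$. So all the $f_T$ belong to $S_B$ when $k$ is large. Choose corresponding solutions $u_T$.

By $(*)$, Lemma \ref{entropy} applies to the family $(u_T)$. There are $2^K$ subsets $T$, and $2^K>\exp(Ck^{n+1})$ for large $k$. Hence there are $T\ne T'$ such that $w:=u_T-u_{T'}$ satisfies
$$
\|w\|_{L^2(B_{3\ell/4}\setminus B_{\ell/2})}\le C2^{-k}.
$$
Lemma \ref{growth}(a) then gives, for large $k$,
$$
\|\na w\|_{L^2(B_{\ell/2})}\le C\big(2^{-k}+\sqrt K\,\alpha\rho^{1+n/2}\big)\le C\sqrt K\,\alpha\rho^{1+n/2}.
$$
Exchanging $T$ and $T'$ if necessary, pick $i\in T\setminus T'$. The half-ball of radius $\ell/(16K)$ about $x^i$ meets the support of no other term. Therefore $\tilde w:=w(x^i+\rho\,\cdot)/(\alpha\rho^2)$ is an $\ep_1$-solution with load $b_0$ in $B_L$, where $L:=\ell/(16K\rho)$. It satisfies $\|\na\tilde w\|^2_{L^2(B_L)}\le CK$. By Lemma \ref{growth}(b),
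$$
c\,k^{\beta(\sigma-n-2)}\le1+Ck^{n+2},
$$
which is false for large $k$. Thus $S_B$ has empty interior.

Cover $\Ga_0$ by finitely many of the sets $B_{\de_0}$ attached to its points. In each of them, consider the half-balls $B$ with rational radius and rational center on the edge. Let $\mathcal G$ be the complement of the union of the corresponding sets $S_B$. By Baire's theorem, $\mathcal G$ is a dense $G_\de$. If $\de$ is small, Lemma \ref{rotation} shows that a solution with $|E[\ph]|\le\de$ near a point of $\Ga_0$ satisfies $|u|+|\na u|\le\de_0$ in one of these half-balls. Its load is therefore not in $\mathcal G$.

(c) Let $\ph$ be a solution of class $C^1$ near $x_0\in\Ga_0$. Since $\ph=\ph_0$ on $\Ga_1$, the strain $E[\ph](x_0)$ vanishes on $T_{x_0}\Ga\times T_{x_0}\Ga$. Testing \eqref{VW} with fields supported in thin layers along the interior of $\Ga_2$ gives $D\ph\,\Sigma(x,E[\ph])\nu=0$ there. By continuity this also holds at $x_0$, where $D\ph$ is invertible. So $E[\ph](x_0)=0$ by \eqref{H}. Hence $|E[\ph]|\le\de$ near $x_0$, and $f\notin\mathcal G$ by (b).
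\end{proof}

Theorems \ref{exist}(a) and \ref{nonexist}(a) together give the following criterion.

\begin{corollary}\label{iff}
Let $n\ge2$ and $\Ga_1\ne\emptyset$. The following are equivalent.

(i) For every $\de>0$, every $f$ in some neighborhood of $0$ in $C^\infty(M,\R^\kappa)$ admits, with $h=0$, a solution $\exp_{\ph_0}\xi$ in $M$ with $|\xi|+|\na\xi|\le\de$.

(ii) $\overline{\Ga_1}\cap\overline{\Ga_2}=\emptyset$.
\end{corollary}

\begin{remark}
(a) Condition \eqref{H} holds if $\Sigma(x,E):E>0$ for all $E\ne0$. Indeed, the strains in \eqref{H} are of the form $E=\sym(b\otimes\nu)$, so that $\Sigma:E=b\cdot\Sigma\nu$. This covers Saint Venant--Kirchhoff materials and all the ``small strain'' materials $W=\frac12A_0E:E$ of \cite{GLM}.

(b) Condition \eqref{H} also holds if $W$ is strictly rank-one convex as a function of $F$. Indeed, $E$ is the strain of some $F=I+b\otimes\nu$ with $b\neq0$ and $\det F>0$. The energy of $I+tb\otimes\nu$ is strictly convex in $t\in[0,1]$ and stationary at $t=0$. Its derivative at $t=1$, namely $b\cdot F\Sigma\nu$, is therefore positive.

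(c) For conservative loads, a minimizer of $J$ over $\Ac$ is a solution in any open set where its strain is at most $\de$. So if $n\ge3$ and $f\in\mathcal G$, the strain of every minimizer is larger than $\de$ on a set of positive measure in every neighborhood of every point of $\Ga_0$. This applies to the minimizers of \cite{Ball1} when their stored energy satisfies the assumptions of Section \ref{s3}. Under the hypotheses of Theorem \ref{nonexist}(c), $J$ has no minimizer among the $C^1$ immersions in $\Ac$.

(d) Comparing the entropy of the data with that of the solutions is a device used for inverse problems \cite{KRS,Mandache}. Baire's theorem plays the same role here as in \cite{Lewy}.
\end{remark}

\section{Concluding remarks}

For smooth bodies, Corollary \ref{iff} gives the exact range of boundary conditions for which the existence theorem of \cite{GLM} holds. Within that range, Theorem \ref{exist} shows that the principle of least energy is satisfied under a coercivity assumption alone, and it adds the pure traction problem in a compact manifold.

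Outside that range, the failure is a property of the equations and not of the method of proof. For instance, take a Saint Venant--Kirchhoff ball in $\R^3$, clamped along a hemisphere and free on the other one. There are arbitrarily small smooth dead loads under which it has no equilibrium of class $C^1$, whatever the size of the strains. The proof of Theorem \ref{nonexist}(b) is local, so one smooth piece of the interface, lying in a smooth part of $\Ga$, is enough to rule out small-strain solutions near that piece.

Three questions are not answered here. When $n=2$, the interface is finite and the counting argument is not available, so we only exclude solutions close to the natural state. We do not treat interfaces that lie along an edge of the body. Finally, we do not exclude weak solutions whose strain is large and discontinuous along $\Ga_0$. Whether the minimizers of polyconvex energies provide such solutions is a case of a problem raised in \cite{Ball2}. Theorem \ref{nonexist}(b) shows that, when $n\ge3$, any existence theory for them must use the constitutive law at strains above a fixed threshold, however small the load.

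\begin{thebibliography}{99}
\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math. 17 (1964) 35--92.
\bibitem{Ball1} J.M. Ball, Convexity conditions and existence theorems in nonlinear elasticity, Arch. Rational Mech. Anal. 63 (1977) 337--403.
\bibitem{Ball2} J.M. Ball, Some open problems in elasticity, in: Geometry, Mechanics, and Dynamics, Springer, 2002, 3--59.
\bibitem{BH} M. Bebendorf, W. Hackbusch, Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with $L^\infty$-coefficients, Numer. Math. 95 (2003) 1--28.
\bibitem{CJ} W. Chen, J. Jost, A Riemannian version of Korn's inequality, Calc. Var. Partial Differential Equations 14 (2002) 517--530.
\bibitem{CMW} D.R.J. Chillingworth, J.E. Marsden, Y.H. Wan, Symmetry and bifurcation in three-dimensional elasticity, Part I, Arch. Rational Mech. Anal. 80 (1982) 295--331.
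\bibitem{Ciarlet} P.G. Ciarlet, Mathematical Elasticity, Vol. I, North-Holland, 1988.
\bibitem{CDM1} S. Conti, G. Dolzmann, S. M\"uller, Optimal rigidity estimates for maps of a compact Riemannian manifold to itself, arXiv:2402.06448.
\bibitem{CDM2} S. Conti, G. Dolzmann, S. M\"uller, Uniform $W^{2,m}$ approximation of almost isometric maps, arXiv:2609.37249.
\bibitem{FJM} G. Friesecke, R.D. James, S. M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, Comm. Pure Appl. Math. 55 (2002) 1461--1506.
\bibitem{GLM} N. Grubic, P.G. LeFloch, C. Mardare, The equations of elastostatics in a Riemannian manifold, J. Math. Pures Appl. 102 (2014) 1121--1163; arXiv:1312.3599.
\bibitem{John} F. John, Uniqueness of non-linear elastic equilibrium for prescribed boundary displacements and sufficiently small strains, Comm. Pure Appl. Math. 25 (1972) 617--634.
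\bibitem{KL} R. Khandelwal, Z. Li, On the $W^{2,p}$ solvability for mixed boundary value problems, arXiv:2609.30090.
\bibitem{KRS} H. Koch, A. R\"uland, M. Salo, On instability mechanisms for inverse problems, arXiv:2012.01855.
\bibitem{Kondratev} V.A. Kondrat'ev, Boundary problems for elliptic equations in domains with conical or angular points, Trans. Moscow Math. Soc. 16 (1967) 227--313.
\bibitem{KT} J. Kristensen, A. Taheri, Partial regularity of strong local minimizers in the multi-dimensional calculus of variations, Arch. Rational Mech. Anal. 170 (2003) 63--89.
\bibitem{KM} R. Kupferman, C. Maor, Linearization in incompatible elasticity for general ambient spaces, arXiv:2402.08041.
\bibitem{KMS} R. Kupferman, C. Maor, A. Shachar, Reshetnyak rigidity for Riemannian manifolds, Arch. Rational Mech. Anal. 231 (2019) 367--408.
\bibitem{Lewy} H. Lewy, An example of a smooth linear partial differential equation without solution, Ann. of Math. 66 (1957) 155--158.
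\bibitem{Mandache} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, Inverse Problems 17 (2001) 1435--1444.
\bibitem{Mardare} C. Mardare, Existence of minimizers for the pure displacement problem in nonlinear elasticity, in: Alexandru Myller Mathematical Seminar, 2011, 181--190; hal-00959067.
\bibitem{Mueller} O. M\"uller, A note on closed isometric embeddings, J. Math. Anal. Appl. 349 (2009) 297--298.
\bibitem{Savare} G. Savar\'e, Regularity and perturbation results for mixed second order elliptic problems, Comm. Partial Differential Equations 22 (1997) 869--899.
\bibitem{Shamir} E. Shamir, Regularization of mixed second-order elliptic problems, Israel J. Math. 6 (1968) 150--168.
\bibitem{SS} D. Spector, S.J. Spector, Uniqueness of equilibrium with sufficiently small strains in finite elasticity, arXiv:1804.06971.
\bibitem{Sternberg} E. Sternberg, On singular problems in linearized and finite elastostatics, Technical Report 45, California Institute of Technology, 1980.
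\bibitem{Zhang} K. Zhang, Energy minimizers in nonlinear elastostatics and the implicit function theorem, Arch. Rational Mech. Anal. 114 (1991) 95--117.
\end{thebibliography}

\end{document}
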